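\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\w}{\omega}
\newcommand{\M}{\mathbb M}
\newcommand{\Op}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\as}{\subset^\ast}
\newcommand{\las}{\leq^\ast}
\newcommand{\up}{{\uparrow}}
\newcommand{\Uf}[1]{{\textstyle\bigcup_{\mathrm{fin}}}(\Op,#1)}
\newcommand{\Us}[1]{{\textstyle\bigcup^{\subset}_{\mathrm{fin}}}(\Op,#1)}
\newcommand{\Ta}{\mathrm T^\ast}
\newcommand{\Ts}{\mathrm T^\star}
\newcommand{\mb}{\mathfrak b}
\newcommand{\md}{\mathfrak d}
\newcommand{\mg}{\mathfrak g}
\newcommand{\muu}{\mathfrak u}

\title{A direct approach to selection principles for $\tau^\ast$-covers}
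\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zdomskyy's theorem comparing $\Uf{\Ta}$ with the
properties of Menger, Scheepers, and Hurewicz. The part concerning
$\muu<\mg$ is derived from the definitions of these cardinals, and the
non-Hurewicz example is given by an explicit formula. We also show that the
two assertions about $\tau^\star$-covers in the original statement need a
correction: read literally, they fail in Miller's model.
\end{abstract}

\centerline{\large\textbf{Introduction}}
\medskip

Let $\B$ be a class of open covers. A topological space $X$ satisfies
$\Uf{\B}$ \cite{Sc} if, given open covers $u_0,u_1,\dots$ of $X$, one can
choose finite $v_n\subset u_n$ so that $(\bigcup v_n)_{n\in\w}\in\B$. A
sequence $(B_n)_{n\in\w}$ of open sets is \emph{subordinate} to
$(u_n)_{n\in\w}$ if each $B_n$ is covered by finitely many members of $u_n$.
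We write $\Us{\B}$ for the requirement that every sequence of open covers
have a subordinate sequence in $\B$.

For a nonempty family $\A$ of infinite subsets of $\w$, let $\up\A$ consist
of all $B\subset\w$ such that $A\as B$ (that is, $A\setminus B$ is finite)
for some $A\in\A$. This is the \emph{semifilter generated by} $\A$.
\emph{Filters} are the semifilters closed under finite intersections. A
\emph{tower} is a well-ordered $\as$-decreasing sequence of infinite sets,
and the semifilters generated by towers are the \emph{simple $P$-filters}.
For a sequence $w=(B_n)_{n\in\w}$ of open subsets of $X$ put
$\mu_w(x)=\{n:x\in B_n\}$. As in \cite[Introduction and Observation~1]{Z2},
$w$ is
\begin{itemize}
\item a \emph{$\gamma$-cover} if all the sets $\mu_w(x)$ are cofinite;
\item a \emph{$\tau^\star$-cover} if $\up\mu_w(X)$ is a simple $P$-filter;
\item a \emph{$\tau^\ast$-cover} if $\mu_w(X)$ is contained in a simple
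$P$-filter;
\item an \emph{$\w$-cover} if $\mu_w(X)$ is contained in a filter.
\end{itemize}
These classes are denoted by $\Gamma$, $\Ts$, $\Ta$, $\Omega$, and $\Op$ is
the class of all open covers. The classes $\Gamma,\Ta,\Omega,\Op$ are
preserved when the members of a cover are enlarged, so for them $\Uf{\B}$ and
$\Us{\B}$ are the same property. Clearly
\[
\Uf{\Gamma}\Rightarrow\Us{\Ts}\Rightarrow\Uf{\Ta}\Rightarrow
\Uf{\Omega}\Rightarrow\Uf{\Op}.
\]
The first, fourth, and fifth of these are the \emph{Hurewicz},
\emph{Scheepers}, and \emph{Menger} properties. Our aim is a simple proof of
the main theorem of \cite{Z2}, for arbitrary topological spaces.

\begin{theorem}[Zdomskyy]\label{main}
\begin{itemize}
\item[$(1)$] If $\muu<\mg$, then $\Uf{\Op}$, $\Uf{\Ta}$, and $\Us{\Ts}$ are
equivalent.
\item[$(2)$] If the Filter Dichotomy holds, then $\Uf{\Omega}$ and
$\Uf{\Ta}$ are equivalent.
\item[$(3)$] The properties $\Uf{\Gamma}$ and $\Uf{\Ta}$ are equivalent if
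and only if all simple $P$-filters are meager.
\end{itemize}
\end{theorem}

This is what the argument in \cite{Z2} establishes, but it differs from the
statement printed there, which has $\Uf{\Ts}$ in both (1) and (2). There are
two reasons. First, the covers constructed in \cite{Z2} are only subordinate
to the given ones, and enlarging their members can destroy a
$\tau^\star$-cover. Second, the proof of (2) there treats $\up\mu_w(X)$ as a
filter for an $\w$-cover $w$. In general it is only contained in a filter,
and the argument then yields a $\tau^\ast$-cover. The next theorem shows that
the printed statement cannot be proved, and recovers a form of the
$\tau^\star$ conclusion in (2). It is not used in the proof of
Theorem~\ref{main}.

\begin{theorem}\label{star}
\begin{itemize}
\item[$(1)$] If $\w_1=\mb<\md$, then some subspace of $\w^\w$ satisfies
$\Uf{\Ta}$ but not $\Uf{\Ts}$.
\item[$(2)$] If the Filter Dichotomy holds, then every sequence of open
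covers of a Scheepers space $X$ has a subordinate $\w$-cover $w$ such that
the smallest filter containing $\mu_w(X)$ is a simple $P$-filter.
\end{itemize}
\end{theorem}

In Miller's model $\w_1=\mb=\muu<\mg=\md$ and the Filter Dichotomy holds, see
\cite{BlH}. So items (1) and (2) of \cite[Theorem~1]{Z2}, read literally, are
false there. One intermediate reading remains undecided: we do not know
whether the Filter Dichotomy alone implies that Scheepers spaces satisfy
$\Us{\Ts}$.

The proof in \cite{Z2} rests on Laflamme's trichotomy for semifilters
\cite{La}, the theory of Menger semifilters from \cite{Z1}, a construction of
special scales by Tsaban and Zdomskyy \cite{TZ1}, and Tsaban's criterion
involving the weak excluded middle property \cite{Ts1}. The closest later
simplification we know is in \cite{TZ2}. It concerns the weaker assertion
that Menger sets of reals are Scheepers, and it also starts from the
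trichotomy.

We use none of these results. In (1), a single application of the definition
of $\mg$ produces the cover and the tower at once. In (3), the space needed
when $\mb=\md$ is obtained by replacing the points of suitable members of the
filter with intervals. Our proof of (2) is essentially that of \cite{Z2}, in
the language of \cite{TZ2}. Only two classical theorems on filters are
quoted, and neither concerns covers. For the cardinals $\mb,\md,\muu,\mg$ we
refer to \cite{BlH}.

\bigskip
\centerline{\large\textbf{Gauges}}
\medskip

Let $\M$ be the set of nondecreasing $f\in\w^\w$ with $f(n)>n$ for all $n$.
We write $[f\le g]=\{n:f(n)\le g(n)\}$, and $f\las g$ if this set is
cofinite. The words \emph{bounded} and \emph{dominating} refer to $\las$. A
\emph{scale} is an unbounded $\las$-increasing sequence
$(b_\alpha)_{\alpha<\mb}$ in $\M$. By recursion, for any $\mb$ functions
there is a scale such that each of them is dominated by some $b_\alpha$.

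For an infinite $A\subset\w$ define $\rho_A\in\M$ by
$\rho_A(n)=1+\min\{a\in A:a\ge n\}$, so that $A$ meets $[n,m)$ exactly when
$\rho_A(n)\le m$. For $f,g\in\M$ monotonicity gives
\begin{equation}\label{next}
A\as[f\le g]\quad\Longrightarrow\quad f\las g\circ\rho_A. \tag{$*$}
\end{equation}
The letter $K$ always denotes an infinite set
$\{k_0<k_1<\cdots\}\subset\w$. Put
\[
K(f)=\{n:f(k_n)\le k_{n+1}\},\qquad
K(A)=K(\rho_A)=\{n:A\cap[k_n,k_{n+1})\ne\emptyset\}.
\]
Note that $K(\max(f,h))=K(f)\cap K(h)$, and that $K\as[h\le f]$ implies
$K(f)\as K(h)$. The \emph{Filter Dichotomy} says that for any nonmeager
filters $\F,\G$ there is $K$ with $\{K(F):F\in\F\}=\{K(G):G\in\G\}$. Here are
the two quoted results.

\begin{theorem}[Talagrand \cite{Ta}]\label{tal}
A filter $\F$ is meager if and only if there is $K$ such that $K(F)$ is
cofinite for all $F\in\F$, that is, if and only if $\{\rho_F:F\in\F\}$ is
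bounded.
\end{theorem}

In particular ultrafilters are nonmeager, and hence $\mb\le\muu$.

\begin{theorem}[Blass \cite{Bl1}]\label{ncf}
If any two free ultrafilters on $\w$ have the same image under some
finite-to-one map, then $\muu<\md$. In particular, the Filter Dichotomy
implies $\muu<\md$.
\end{theorem}

A \emph{gauge} on a space $X$ is a family $(f_x)_{x\in X}$ in $\M$ such that
all the sets $\{x:f_x(n)\le m\}$ are open. The following translation goes
back to Hurewicz \cite{Hu}. All our properties imply the Lindel\"of property,
so its hypothesis is no restriction.

\begin{observation}\label{dict}
Let $X$ be a Lindel\"of space.
\begin{itemize}
\item[$(a)$] For any open covers $u_0,u_1,\dots$ there is a gauge such that
$\{x:f_x(k)\le m\}$ is covered by finitely many members of $u_n$ whenever
$n\le k$.
\item[$(b)$] $X$ satisfies $\Uf{\B}$ for $\B=\Gamma,\Ta,\Omega,\Op$ if and
only if for every gauge there is $g\in\M$ such that the sets $[f_x\le g]$,
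$x\in X$, respectively are cofinite, lie in one simple $P$-filter, lie in one
filter, are infinite.
\end{itemize}
\end{observation}

\begin{proof}
(a) Take subcovers $\{U^n_i:i\in\w\}\subset u_n$, and let $f_x(k)$ be the
least $m>k$ with $x\in\bigcap_{n\le k}\bigcup_{i<m}U^n_i$.

(b) For sufficiency use (a) and the sets $B_n=\{x:f_x(n)\le g(n)\}$. For
necessity apply the property to the increasing covers
$u_n=\{\{x:f_x(n)\le m\}:m\in\w\}$. When $\B=\Op$, apply it separately to
infinitely many disjoint subsequences of $(u_n)$.
\end{proof}

The tower in the next proposition is folklore, see \cite{Z2} and
\cite[Lemma~2.2]{MT}.

\begin{proposition}\label{tower}
\begin{itemize}
\item[$(a)$] If $Y\subset\M$, $g\in\M$, and the sets $[f\le g]$, $f\in Y$,
lie in a meager filter, then $Y$ is bounded.
\item[$(b)$] If $\mb<\md$, then some tower of length $\mb$ generates a
nonmeager filter, and every Lindel\"of union of $\mb$ compact sets satisfies
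$\Uf{\Ta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Combine \eqref{next} with Theorem~\ref{tal}.

(b) Given a scale, take $g\in\M$ dominated by no $b_\alpha$. The sets
$[b_\alpha\le g]$ form a tower, and the filter it generates is nonmeager by
(a). A gauge is bounded by a single function on each compact set. So for a
gauge on a union of $\mb$ compact sets we may choose the scale with every
$f_x$ dominated by some $b_\alpha$. Then every $[f_x\le g]$ lies in this
filter.
\end{proof}

A family of infinite subsets of $\w$ is \emph{groupwise dense} if it is
closed under infinite almost subsets and, for every partition of $\w$ into
finite intervals, contains a union of infinitely many of these intervals. By
the definition of $\mg$, fewer than $\mg$ such families have a common member.
Part (a) below is a standard way of using $\mg$, and arguments of this kind
underlie the trichotomy, see \cite{BL,La,BlH}. Part (b) replaces the results
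of \cite{Z1} on Menger semifilters.

\begin{proposition}\label{dense}
The following families are groupwise dense:
\begin{itemize}
\item[$(a)$] $\{K: K\as[h\le f]\text{ for some }f\in Y\}$, where $h\in\M$ and
$Y\subset\M$ is unbounded;
\item[$(b)$] $\{K: K(f_x)\text{ is infinite for all }x\in X\}$, where $(f_x)$
is a gauge on a Menger space $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Both families are closed under infinite almost subsets. For (b) the reason is
that $f_x$ is nondecreasing and deleting points from $K$ only enlarges its
gaps. Fix a partition of $\w$ into consecutive intervals $[s_i,t_i]$.

(a) Some $f\in Y$ satisfies $f(s_i)\ge h(t_i)$ for infinitely many $i$, since
otherwise the function equal to $h(t_{i+1})$ on each $[s_i,t_i]$ would bound
$Y$. The union of the corresponding intervals is contained in $[h\le f]$.

(b) Let $p(n)$ be the right endpoint of the interval containing $n$. The
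functions $e_x=f_x\circ p\circ f_x$ form a gauge, because $e_x(n)\le m$ if
and only if $f_x(n)\le j$ and $f_x(p(j))\le m$ for some $j$. Take $g\in\M$
with all $[e_x\le g]$ infinite. Keeping $p$ fixed, pass to a subsequence of
the intervals such that $g(t_i)\le s_{i+1}$ for all $i$, and let $K$ be its
union. Suppose that some $K(f_x)$ is finite. Then $f_x(t_i)>s_{i+1}$ for all
large $i$. For large $i$ and $t_i\le n<t_{i+1}$ we get
$p(f_x(n))\ge t_{i+1}$, and so
\[
e_x(n)\ge f_x(t_{i+1})>s_{i+2}\ge g(t_{i+1})\ge g(n).
\]
This contradicts the choice of $g$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
\smallskip

1. Given a sequence of open covers of a Menger space $X$, take the gauge from
Observation~\ref{dict}(a). For any $K$ the sets
$B_n=\{x:f_x(k_n)\le k_{n+1}\}$ form a subordinate sequence $w_K$ with
$\mu_{w_K}(x)=K(f_x)$. If the gauge is bounded by $g$, then any $K$ with
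$g(k_n)\le k_{n+1}$ for all $n$ makes $w_K$ a $\gamma$-cover, and we are
done.

Otherwise fix a scale $(b_\alpha)_{\alpha<\mb}$ and an ultrafilter $\U$ with
a base $\R$ of size $\muu$. Apply Proposition~\ref{dense}(b) to each of the
gauges $(\max(f_x,\rho_R))_{x\in X}$, $R\in\R$. Apply
Proposition~\ref{dense}(a) to the scale with each $h=\rho_R$, and to
$\{f_x:x\in X\}$ with each $h=b_\alpha$. Since $\mb\le\muu<\mg$, the
resulting families have a common member $K$. Thus
\begin{itemize}
\item[$(i)$] $K(f_x)\cap K(R)$ is infinite for all $x\in X$ and $R\in\R$;
\item[$(ii)$] every $K(R)$, $R\in\R$, almost contains some $K(b_\alpha)$;
\item[$(iii)$] every $K(b_\alpha)$ almost contains some $K(f_x)$.
\end{itemize}
By $(i)$, the set $\bigcup_{n\in K(f_x)}[k_n,k_{n+1})$ meets every member of
$\R$. So it belongs to $\U$ and contains some $R\in\R$, which gives
$K(R)\subset K(f_x)$. Together with $(ii)$ and $(iii)$, this shows that the
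infinite sets $K(f_x)$ generate the same semifilter as the
$\as$-decreasing sequence $(K(b_\alpha))_{\alpha<\mb}$. Hence $w_K$ is a
$\tau^\star$-cover.
\smallskip

2. By Theorem~\ref{ncf} and Proposition~\ref{tower}(b), some tower
$(T_\alpha)_{\alpha<\mb}$ generates a nonmeager filter $\G$. Given a gauge on
a Scheepers space, take $g\in\M$ and an ultrafilter $\U$ containing all
$[f_x\le g]$. The Filter Dichotomy for $\U$ and $\G$ gives $K$ such that
every $K([f_x\le g])$ almost contains some $K(T_\alpha)$. Put
$g'(n)=g(k_{n+1})$. By monotonicity $K([f_x\le g])\subset[f_x\le g']$. So all
the sets $[f_x\le g']$ lie in the filter generated by the tower
$(K(T_\alpha))_{\alpha<\mb}$.
\smallskip

3. If all simple $P$-filters are meager, then by Proposition~\ref{tower}(a)
every gauge on a space satisfying $\Uf{\Ta}$ is bounded, so the space is
Hurewicz.

Conversely, let $\F$ be a nonmeager simple $P$-filter. We need a space that
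satisfies $\Uf{\Ta}$ and carries an unbounded gauge.
\smallskip

a) $\mb<\md$. Take a scale, viewed as a subspace of $\w^\w$. The identity is
an unbounded gauge on it, and Proposition~\ref{tower}(b) applies.
\smallskip

b) $\mb=\md$. Fix a dominating scale. By Theorem~\ref{tal} there are
$F_\alpha\in\F$ with $\rho_{F_\alpha}\not\las b_\alpha\circ b_\alpha$. Let
$X$ be the subspace of the Cantor space $\mathcal P(\w)$ consisting of the
cofinite sets and the sets
\[
x_\alpha=\bigcup_{n\in F_\alpha}[n,b_\alpha(n)),\qquad\alpha<\mb.
\]
If $m=b_\alpha(n)$ and $F_\alpha$ misses $[n,b_\alpha(m))$, then $x_\alpha$
misses $[m,b_\alpha(m))$. Hence $\rho_{x_\alpha}\not\las b_\alpha$ for every
$\alpha$, and the gauge $(\rho_x)_{x\in X}$ is unbounded.

Now let $(f_x)$ be any gauge on $X$. For each $n$ only finitely many
$q\subset\w$ contain $[n,\infty)$, and each of them has the neighborhood
$\{x:f_x(n)\le f_q(n)\}$. So we can choose $h(n)$ so large that
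$f_x(n)\le h(n)$ whenever $x\in X$ agrees with one of these $q$ below $h(n)$.
In other words,
\[
[n,h(n))\subset x\quad\Longrightarrow\quad f_x(n)\le h(n).
\]
Take $\gamma$ with $h\las b_\gamma$. Then $F_\alpha\as[f_{x_\alpha}\le h]$
for all $\alpha\ge\gamma$. Fewer than $\mb$ points of $X$ remain, so some
$g\in\M$ with $g\ge h$ dominates $f_x$ for all of them. Therefore
$[f_x\le g]\in\F$ for every $x\in X$, and $X$ satisfies $\Uf{\Ta}$.
\hfill$\Box$
\bigskip

\noindent\textbf{Proof of Theorem~\ref{star}.}
\smallskip

1. Fix a scale $(b_\alpha)_{\alpha<\w_1}$. Call $A\subset\w$
\emph{$\alpha$-sparse} if $b_\alpha(n)<m$ for all $n<m$ in $A$. The sets
\[
X_\alpha=\{y\in\w^\w: y\le b_\alpha\text{ everywhere and }
\{n:y(n)>0\}\text{ is $\alpha$-sparse}\}
\]
are compact, so $X=\bigcup_{\alpha<\w_1}X_\alpha$ satisfies $\Uf{\Ta}$ by
Proposition~\ref{tower}(b).

Consider the covers $u_n=\{\{y\in X:y(n)<m\}:m\in\w\}$. Any sequence of
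finite unions from them has the form $w=(\{y:y(n)<g(n)\})_{n\in\w}$ with
$g\in\w^\w$. Suppose that $w$ is a $\tau^\star$-cover. Put $D=\{n:g(n)>0\}$
and $P_\alpha=D\cap[g\le b_\alpha]$; the sets $P_\alpha$ are
$\as$-increasing. We have $\mu_w(y)\subset D$, and the sets
$D\setminus\mu_w(y)$, $y\in X_\alpha$, are exactly the $\alpha$-sparse
subsets of $P_\alpha$. Call a set \emph{small} if for some $\beta$ it is
almost contained in a $\beta$-sparse subset of $P_\beta$, and call such a
$\beta$ a \emph{witness}. Since $\up\mu_w(X)$ is a filter, finite unions of
small sets are small and $D$ is not small.

We claim that every $P_\alpha$ is small. Let $\alpha$ be the least
counterexample. As $\alpha$ is countable, there are small sets
$Q_0\subset Q_1\subset\cdots$ such that each $P_\beta$, $\beta<\alpha$, lies
in one of them. No $P_\alpha\setminus Q_i$ is small, so none has an
$\alpha$-sparse cofinite subset. Hence we can pick
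$n_i,m_i\in P_\alpha\setminus Q_i$ with
\[
n_i<m_i\le b_\alpha(n_i)\quad\text{and}\quad b_\alpha(m_i)<n_{i+1}.
\]
The sets $\{n_i:i\in\w\}$ and $\{m_i:i\in\w\}$ are $\alpha$-sparse subsets of
$P_\alpha$, so their union $N$ is small. No $\beta<\alpha$ is a witness for
$N$, because $N\cap P_\beta$ is finite. No $\beta\ge\alpha$ is a witness
either, because $m_i\le b_\beta(n_i)$ for almost all $i$. This contradiction
proves the claim.

Since the $b_\beta$ are nondecreasing, the scale is unbounded on every
infinite set $P$: for each $f\in\w^\w$ the set $P\cap[f\le b_\beta]$ is
infinite for all large $\beta$. We use this three times. First, some
$P_\alpha$ is infinite. Second, taking $f(n)$ to be the least element of
$P_\alpha$ above $n$, we find $\gamma$ such that for $\beta\ge\gamma$ no
$\beta$-sparse set almost contains $P_\alpha$. Third, $D\setminus P_\gamma$
is infinite by the claim, so $P_\delta\setminus P_\gamma$ is infinite for
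some $\delta\ge\alpha$. Let $\beta$ be a witness for $P_\delta$. From
$P_\alpha\as P_\delta$ we get $\beta<\gamma$. Then
$P_\delta\as P_\beta\as P_\gamma$, a contradiction.

(If covers are treated as unindexed families, or covers with finite subcovers
are excluded, add to $X$ the countably many eventually zero functions. The
sets $\{y:y(n)<m\}$, $m>0$, become distinct proper subsets of $X$, and the
argument is unchanged.)
\smallskip

2. We adapt the known way of obtaining groupwise density for ideals from the
Filter Dichotomy, cf.\ \cite{Bl2,Mi}. Take the gauge and the sequences $w_K$
from the proof of Theorem~\ref{main}(1). As there, we may assume that the
gauge is unbounded. Let $Y$ be the closure of $\{f_x:x\in X\}$ under finite
maxima, so that the sets $K(f)$, $f\in Y$, are the finite intersections of
the sets $\mu_{w_K}(x)$. By the proof of Theorem~\ref{main}(2) and
\eqref{next}, there is a scale such that every $f\in Y$ is dominated by some
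$b_\alpha$. It suffices to find $K$ such that, for every $\alpha$, the set
$K(b_\alpha)$ is infinite and $K\as[b_\alpha\le f]$ for some $f\in Y$.
Indeed, the sets $K(f)$ then generate the same semifilter as the tower
$(K(b_\alpha))_{\alpha<\mb}$.

The second requirement is automatic for those $\alpha$ for which a member of
$Y$ dominates $b_\alpha$. For every other $\alpha$ the sets
$\w\setminus[b_\alpha\le f]$, $f\in Y$, generate a filter $\F_\alpha$, which
is nonmeager by Proposition~\ref{dense}(a) and Theorem~\ref{tal}. Fix an
ultrafilter $\U$ with a base $\R$ of size $\muu<\md$. The Filter Dichotomy
gives a partition $\Pi_\alpha$ of $\w$ into finite intervals such that every
union of its intervals that belongs to $\U$ belongs to $\F_\alpha$. For
$R\in\R$ let $h_{\alpha,R}(n)$ be the least $m$ such that the open interval
$(n,m)$ contains an interval of $\Pi_\alpha$ meeting $R$.

The scale and the functions $h_{\alpha,R}$ form a subspace of $\M$ of size
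less than $\md$, which is Menger by Observation~\ref{dict}(b). By
Proposition~\ref{dense}(b) there is $K$ with all $K(b_\alpha)$ and
$K(h_{\alpha,R})$ infinite. The union of the intervals of $\Pi_\alpha$
disjoint from $K$ then meets every $R\in\R$. So it belongs to $\U$, and hence
to $\F_\alpha$. Thus $\w\setminus K\in\F_\alpha$, which is the second
requirement.
\hfill$\Box$

\footnotesize
\begin{thebibliography}{99}

\bibitem{Bl1} Blass~A., {\it Near coherence of filters, I: Cofinal
equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27}
(1986), 579--591.

\bibitem{Bl2} Blass~A., {\it Groupwise density and related cardinals}, Arch.
Math. Logic \textbf{30} (1990), 1--11.

\bibitem{BlH} Blass~A., {\it Combinatorial cardinal characteristics of the
continuum}, in Handbook of Set Theory (M.~Foreman, A.~Kanamori, Eds.),
Springer, 2010, pp.~395--489.

\bibitem{BL} Blass~A., Laflamme~C., {\it Consistency results about filters
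and the number of inequivalent growth types}, J. Symbolic Logic \textbf{54}
(1989), 50--56.

\bibitem{GM} Galvin~F., Miller~A., {\it $\gamma$-sets and other singular sets
of real numbers}, Topology Appl. \textbf{17} (1984), 145--155. (The choice of
$h$ in part 3b of our proof of Theorem~\ref{main} goes back to Lemma~1.2
there.)

\bibitem{Hu} Hurewicz~W., {\it \"Uber Folgen stetiger Funktionen}, Fund.
Math. \textbf{9} (1927), 193--204.

\bibitem{La} Laflamme~C., {\it Equivalence of families of functions on the
natural numbers}, Trans. Amer. Math. Soc. \textbf{330} (1992), 307--319.

\bibitem{Mi} Mildenberger~H., {\it Groupwise dense families}, Arch. Math.
Logic \textbf{40} (2001), 93--112.

\bibitem{MT} Miller~A., Tsaban~B., {\it Point-cofinite covers in the Laver
model}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321.

\bibitem{Sc} Scheepers~M., {\it Combinatorics of open covers I: Ramsey
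theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{Ta} Talagrand~M., {\it Compacts de fonctions mesurables et filtres
non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Ts1} Tsaban~B., {\it Selection principles and the minimal tower
problem}, Note Mat. \textbf{22} (2003), 53--81.

\bibitem{Ts2} Tsaban~B., {\it Menger's and Hurewicz's problems: solutions
from ``The Book'' and refinements}, Contemp. Math. \textbf{533} (2011),
211--226. (Our space in part 3b, a set concentrated on a countable set,
follows the pattern of the Menger non-Hurewicz sets constructed there and in
\cite{TZ1}.)

\bibitem{TZ1} Tsaban~B., Zdomskyy~L., {\it Scales, fields, and a problem of
Hurewicz}, J. Eur. Math. Soc. \textbf{10} (2008), 837--866.

\bibitem{TZ2} Tsaban~B., Zdomskyy~L., {\it Combinatorial images of sets of
reals and semifilter trichotomy}, J. Symbolic Logic \textbf{73} (2008),
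1278--1288.

\bibitem{Z1} Zdomskyy~L., {\it A semifilter approach to selection
principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\bibitem{Z2} Zdomskyy~L., {\it A semifilter approach to selection principles
II: $\tau^\ast$-covers}, Comment. Math. Univ. Carolin. \textbf{47} (2006),
539--547. References are to the preprint \texttt{arXiv:math/0510484}.

\end{thebibliography}
\end{document}
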